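\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Bun}{\mathrm{Bun}}
\DeclareMathOperator{\Ind}{Ind}
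\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\LJ}{LJ}

\title[Newton strata, degree by degree]{The Newton strata of some simple Shimura varieties, degree by degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kret expressed the alternating sum of the cohomology of the basic stratum of a Kottwitz variety, at a split prime of good reduction, in terms of automorphic representations. We compute the individual cohomology groups of every Newton stratum, and of every locally closed union of strata, in any signature. The result covers the part of the cohomology belonging to automorphic representations whose supercuspidal support at $p$ has no repetition. Under Kret's hypotheses this is all of the cohomology of the basic stratum. The multiplicities are Betti numbers of explicit monomial modules, and they can cancel in the alternating sum. We also show that in the simplest case with a repetition the formula would contradict the semisimplicity of Frobenius.
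\end{abstract}

\maketitle

\section*{Introduction}

At a prime of good reduction, the special fibre of a Shimura variety of PEL type is divided into finitely many \emph{Newton strata}, according to the isogeny class of the $p$-divisible group. The Hecke correspondences and the Frobenius preserve each stratum. One would like to describe their action on its $\ell$-adic cohomology by means of automorphic representations.

For the compact unitary varieties of Kottwitz \cite{Ko}, at a split prime, Kret \cite{K1} did this for the alternating sum of the cohomology of the basic stratum, under a coprimality condition on the signature. He removed the condition in \cite{K2}. Liu \cite{Li} treated certain other strata, and Kelkar \cite{Ke} gave a stable trace formula for Newton strata. These results come from counting points, so they concern alternating sums. The strata are in general singular or not proper, and weights do not separate the degrees. Results on individual groups are known in signature $(1,n-1)$, by Boyer \cite{Bo1,Bo2} (see also Muller \cite{Mu} for inert primes), and for generic parameters at $p$ \cite{CS,XZ}. Genericity in this sense excludes the Steinberg and the trivial representation, which are the two that occur in \cite{K1}.

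In this article we determine the individual groups, for all strata and all signatures, for a class of representations which contains these two.

We need some notation to state the result. Let $\Sh$ be a Kottwitz variety of dimension $d>0$, attached to a division algebra of degree $n$ over a CM field $\mathcal KF^+$. Let $\mathbf G$ be its group and $\cL$ an automorphic local system. Let $p$ be a prime of good reduction which splits in the imaginary quadratic field $\mathcal K$. The Newton strata are indexed by concave polygons $\nu\le\mu$. Let $G$ be the product of those factors $\GL_n(F^+_\wp)$ of $\mathbf G(\Q_p)$ on which $\mu$ is not central, and fix the level away from $G$. For a locally closed set $Z$ of polygons, let $\Sh_Z$ be the corresponding union of strata over $\overline{\mathbb F}_p$. We write $H^i_c(Z)$ for its compactly supported cohomology with coefficients in the nearby cycles of $\cL$, in the limit over all levels in $G$. The invariants of $H^i_c(Z)$ under the hyperspecial subgroup are $H^i_c(\Sh_Z,\cL)$.

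Let $\Pi$ be an automorphic representation occurring in the cohomology of $\Sh$, and let $\pi$ be its component on $G$. A subscript $\Pi$ denotes the generalized eigenspace for the unramified Hecke operators away from $p$. We call $\Pi$ \emph{regular} if the supercuspidal support of each factor of $\pi$ has no repetition. In that case let $X$ be the disjoint union of these supports. Join two elements from the same factor by an edge if they differ by the twist $|\det|^{\pm1}$. This graph is a union of paths, which we call \emph{strings}. By Zelevinsky \cite{Ze}, the irreducible representations with support $X$ correspond to the orientations of the set $\Delta$ of edges. The orientation of $\pi$ runs along each string from one end to the other. For $S\subset\Delta$, let $\pi_S$ be the representation obtained by reversing the edges in $S$.

Put $\Lambda=\Z^X$, with basis $(\epsilon_x)$. For an edge $e\colon x\to y$ put $\beta_e=\epsilon_x-\epsilon_y$, and for $U\subset\Delta$ put $\beta_U=\sum_{e\in U}\beta_e$. An element $\kappa\in\Lambda$ defines on each string a path with steps $(n_x,\kappa_x)$, where $x$ is a representation of $\GL_{n_x}$. Take the concave hull of each path and, in each factor of $G$, arrange all the resulting segments by decreasing slope. This gives a polygon $\nu(\kappa)$. The subsets
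\[
U\subset S\quad\text{with}\quad \nu(\kappa+\beta_U)\in Z
\]
span a subquotient of the augmented cochain complex of the simplex on $S$, with $U$ placed in degree $\#U$. Let $h^m(Z,S,\kappa)$ be the dimension of its $m$-th cohomology group.

Finally let $V$ be the representation of the dual group with highest weight $\mu$. The local Weil group $W$ of the reflex field acts on $V$ through the semisimple parameter of $\Pi_p$. This action commutes with the torus $\mathbb G_m^X$, so $V=\bigoplus_{\lambda\in\Lambda}V_\lambda$. Let $N_\Pi$ be the module over the Hecke algebra $\cH$ away from $G$ for which the total cohomology $H^*(\Sh)_\Pi$ is $\pi\otimes N_\Pi^{\oplus\dim V}$.

\begin{mainthm}[see Theorem \ref{main}]
Let $\Pi$ be regular. There are integers $w(\lambda)$ such that, for every locally closed $Z$ and every $i$, the semisimplification of the $G\times\cH\times W$-module $H^i_c(Z)_\Pi$ is
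\begin{equation}\label{formula}
\bigoplus_{S\subset\Delta}\ \bigoplus_{\lambda\in\Lambda}\ \bigoplus_{k\in\Z_{\ge1}^S}
\Bigl(\pi_S\otimes N_\Pi\otimes V_\lambda(-\tfrac d2)\Bigr)^{\oplus\, h^{\,i-w(\lambda)+a(k)}(Z,\,S,\,\lambda-k\beta)},
\end{equation}
where $k\beta=\sum_{e\in S}k_e\beta_e$ and $a(k)=\sum_{e\in S}(2k_e-1)$. If $\pi$ has a Whittaker model, then $w(\lambda)=d$. If $\pi$ is unramified, then $w(\lambda)$ is the weight of $V_\lambda(-\frac d2)$ minus the weight of $\cL$.
\end{mainthm}

The integer $w(\lambda)$ is the degree in which $V_\lambda$ occurs in the cohomology of $\Sh$ itself. At hyperspecial level only the two cases named in the theorem contribute. For a single stratum the formula then becomes a count of lattice paths (Corollary \ref{hyperspecial}). Under Kret's condition every $\Pi$ that contributes to the basic stratum is regular, and we obtain his theorem in each degree separately (Corollary \ref{kret}).

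To see what the alternating sum misses, take $n=2$ and a quartic field $F^+$ in which $p$ is inert, with signature $(1,1)$ at all four real places. Let $\pi$ be a twist of the Steinberg representation. On the stratum with slopes $(3,1)$, the nonzero groups $H^i_c(\Sh_Z,\cL)_\Pi$ are
\[
N_\Pi\otimes V_{(4,0)}(-2)\quad(i=2\text{ and }i=3),\qquad N_\Pi\otimes V_{(3,1)}(-2)\quad(i=4).
\]
The first two groups cancel in every trace of a Hecke operator times a power of Frobenius.

The proof takes place on the stack $\Bun_G$ of Fargues and Scholze \cite{FS}. The cohomology of $\Sh$ is obtained by applying a Hecke operator to a sheaf on $\Bun_G$, the Igusa sheaf \cite{Zh,DHKZ,CHZ}. Passing to $\Sh_Z$ amounts to truncating this sheaf. At a regular parameter the Hecke operators split into invertible functors $A_\lambda$, $\lambda\in\Lambda$. We show that the sheaves $A_\lambda\pi$ behave like the free graded modules over the polynomial ring on $\Delta$. The $\Pi$-part of the Igusa sheaf then comes from a monomial module, and its truncations come from monomial subquotients. This describes how the stalks are glued together, which is what is needed for unions of strata. The numbers $h^m$ appear as in Hochster's formula for multigraded Betti numbers \cite{MS}. The trace formula enters through Shin's computation of the Euler characteristic of Igusa varieties \cite{S1,S2}.

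The functors $A_\lambda$ are those of \cite[\S X.2]{FS}. Nguyen \cite{Ng} used them for $\GL_n$ at parameters for which our graph has no edges. The polynomial ring is suggested by the toric charts of the stack of parameters in Hellmann \cite{He} and by Hansen's conjectures \cite{Han}. We do not assume any form of the categorical Langlands conjecture.

The statement one would like best is a formula of this kind for all $\Pi$, and we do not obtain it. In particular we do not treat Speh representations with repeated support. Some hypothesis appears to be necessary: on a surface, for $\pi$ with two equal Satake parameters, the formula would force Frobenius to act non-semisimply (Proposition \ref{sharp}). We also leave aside the primes that are inert in $\mathcal K$.

Section 1 contains the computations on $\Bun_G$. In Section 2 we attach sheaves to monomial modules and characterize the ones we need. The theorem is proved in Section 3 and made explicit in Section 4.

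\tableofcontents

\section{Local computations}

\subsection{Notations}
We fix $\ell\ne p$ and identify $\overline\Q_\ell$ with $\C$. Parabolic induction and Jacquet modules are normalized. Uniformizers correspond to geometric Frobenius elements.

In Sections 1 and 2, $G=\prod_a\GL_{n_a}(F_a)$ is any finite product of general linear groups over finite extensions of $\Q_p$. For each $a$ we fix a set $X_a$ of pairwise non-isomorphic supercuspidal representations $\rho_x$ of groups $\GL_{n_x}(F_a)$, with $\sum_{x\in X_a}n_x=n_a$. Let $\phi_x$ be the parameter of $\rho_x$, and let $\phi$ be the resulting semisimple parameter of $G$. We define $X=\coprod X_a$, the edges $\Delta$, the strings and $\Lambda$ as in the introduction. An \emph{interval} is a nonempty connected subset of a string. For $\lambda\in\Lambda$ and $Y\subset X$ put $\lambda(Y)=\sum_{x\in Y}\lambda_x$.

We recall the results of \cite[\S2]{Ze}. Choose a total order on each $X_a$ and induce the $\rho_x$ in this order. The order orients each edge from its earlier to its later vertex. The induced representation is multiplicity free. Its socle is irreducible and depends only on the orientation, and this gives a bijection between orientations and irreducible representations with support $X$. The cosocle is irreducible and corresponds to the opposite orientation. The cuspidal Jacquet modules of an irreducible representation consist of the orders which induce its orientation, each taken once.

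We fix an irreducible representation $\pi$ whose orientation runs along each string from one end to the other. This defines $\pi_S$ and $\beta_e$. We write $\pi_e$ for $\pi_{\{e\}}$.

An ordered partition of each $X_a$ into blocks defines a standard parabolic subgroup $P$. Its Levi subgroup $M$ is a group of the same kind as $G$, with one factor for each block and with the same set $X$. Let $\pi_M$ be the representation of $M$ given by the restricted orientation, and put $I_P=\Ind_P^G\pi_M$. Let $U$ be the set of edges joining different blocks, and suppose that each of them points from an earlier to a later block. Then $I_P$ has socle $\pi$ and constituents $\pi_S$ for $S\subset U$. Moreover
\begin{equation}\label{extvanish}
\RHom_G(I_P,\pi)=0\qquad\text{if }U\neq\emptyset .
\end{equation}
Indeed, by second adjointness this complex is computed from the Jacquet module of $\pi$ for the reversed order of the blocks. That module has no constituent with the support of $\pi_M$.

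\subsection{Sheaves and Hecke operators}
The points of $\Bun_G$ are the Harder--Narasimhan polygons $\nu=(\nu_a)$ of vector bundles on the Fargues--Fontaine curves of the $F_a$. We write $\nu'\le\nu$ if $\nu'$ lies below $\nu$ and has the same end points. Downward closed sets are open in $\Bun_G$. A set of polygons is \emph{locally closed} if it is a difference of two downward closed sets.

A sheaf is an object of the stable $\infty$-category $\cD_{\rm lis}(\Bun_G,\overline\Q_\ell)$ of \cite{FS}. For the six operations with these coefficients on the auxiliary stacks of \S\ref{seceis} we use the formalism of \cite{Sc}, specialized to $\ell$-adic coefficients.

The sheaves on the stratum $\nu$ are the complexes of smooth representations of a group $J_\nu$, an inner form of a Levi subgroup. We normalize this equivalence so that $\tau$ corresponds to the local system $\tau\otimes\delta_\nu^{1/2}$, where $\delta_\nu$ is the modulus character of the Harder--Narasimhan parabolic. Write $i_\nu^*$ and $i_{\nu!}$ for restriction and extension by zero. The \emph{support} of $\cA$ is the set of $\nu$ with $i_\nu^*\cA\ne0$. For $Z$ locally closed, $\cA_Z$ is the extension by zero of the restriction of $\cA$ to $Z$. Let $j$ be the open immersion of the stratum of the trivial bundle. We identify a representation $\sigma$ of $G$ with $j_!\sigma$, so that $\RHom(\sigma,\cA)=\RHom_G(\sigma,j^*\cA)$.

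A sheaf is \emph{finite} if its support is finite and its stalks have total cohomology of finite length. These are the sheaves which are compact and universally locally acyclic, and Hecke operators preserve them \cite[\S VII.7, \S IX.2]{FS}. The spectral Bernstein centre acts on $i_{\nu!}\tau$, for $\tau$ irreducible, through the usual semisimple parameter of $\tau$; see \cite[\S IX.7]{FS} and \cite[Theorem 1.0.3]{HKW}. Let $\cD=\cD(G)$ be the category of finite sheaves all of whose stalk constituents have parameter $\phi$. Equivalently, these are the finite sheaves killed by a power of the maximal ideal $\mathfrak m$ of $\phi$.

Let $V$ be a representation of $\widehat G\rtimes W$, where $W$ is the Weil group of a finite extension of $\Q_p$, and let $T_V$ be its Hecke operator. We normalize so that the standard representation of the factor $a$ gives the operator $T_a$ which raises the degree by one. Thus $T_a$ is pull-push along the stack of inclusions $\cE'\subset\cE$ of colength one, followed by $[n_a-1](\frac{n_a-1}2)$. In rank one, a character $\chi$ is an eigensheaf for $T_a$ with eigenvalue $\chi$. The centralizer $\mathbb G_m^X$ of $\phi$ decomposes $V$ into $W$-modules $V_\lambda$.

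\begin{lemma}\label{operators}
There are exact autoequivalences $A_\lambda$ of $\cD$, for $\lambda\in\Lambda$, with $A_0=\mathrm{id}$ and $A_\lambda A_{\lambda'}\cong A_{\lambda+\lambda'}$, such that
\[
T_V\cong\bigoplus_\lambda A_\lambda\otimes V_\lambda .
\]
After passage to Weil--Deligne representations, $W$ acts by its action on the $V_\lambda$ times a commuting unipotent action. In particular $T_a\cong\bigoplus_{x\in X_a}A_{\epsilon_x}\otimes\phi_x$, and $A_\lambda$ raises the degree in the factor $a$ by $\lambda(X_a)$.
\end{lemma}
\begin{proof}
Perfect complexes on the stack of parameters act on sheaves, and $T_V$ is the action of the vector bundle attached to $V$ \cite[\S X.1]{FS}. The action is linear over the spectral centre. On $\cD$ it therefore extends to the base change of the stack to any \'etale neighbourhood of $\phi$ in the coarse moduli space (cf. \cite[\S2]{HJ}).

In characteristic zero the stack classifies Weil--Deligne representations $(r,N)$ \cite[\S VIII.2]{FS}. Decompose the universal $r$ according to inertial types. On each multiplicity bundle the relevant power of Frobenius has distinct eigenvalues modulo $\mathfrak m$, because the $\phi_x$ are distinct. Over a suitable \'etale neighbourhood we thus have
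\[
r=\bigoplus_x\mathcal M_x\otimes\phi_x\otimes u_x ,
\]
where the $\mathcal M_x$ are line bundles and the $u_x$ are unramified characters congruent to $1$ modulo $\mathfrak m$. This reduces the structure group to $\mathbb G_m^X$. Let $A_\lambda$ be the action of $\bigotimes_x\mathcal M_x^{\lambda_x}$.
\end{proof}

\subsection{Eisenstein functors}\label{seceis}
Let $P$ and $M$ be as above, with maps $\mathsf q\colon\Bun_P\to\Bun_M$ and $\mathsf p\colon\Bun_P\to\Bun_G$. The first block corresponds to the subbundle. Put
\[
\Eis(\cA)=\mathsf p_!\mathsf q^*(\cA\otimes\delta_P^{1/2}),
\]
where $\delta_P^{1/2}$ is viewed as a local system on $\Bun_M$ by means of the determinants. Part (iii) of the next lemma is a case of the Hecke property of Eisenstein series; compare \cite{BG,Ham,HI}.

\begin{lemma}\label{eis}
Let $\cA\in\cD(M)$.
\begin{enumerate}
\item[(i)] A bundle in the support of $\Eis(\cA)$ has a filtration of type $P$ whose associated graded bundle lies in the support of $\cA$.
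\item[(ii)] Suppose that $\cA$ is a complex $\tau$ placed on a single point, whose blocks are semistable with weakly decreasing slopes. Then $\Eis(\cA)=i_{\nu!}\Ind\tau$. Here $\nu$ is the direct sum of the blocks, and $\Ind$ is parabolic induction to $J_\nu$.
\item[(iii)] If $\Eis(\cA)\in\cD(G)$, then $A_\lambda\Eis(\cA)\cong\Eis(A_\lambda\cA)[c]$ for all $\lambda$. The integer $c$ is a linear function of the degrees $\lambda(Y)$ of the blocks $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is base change. In (ii) all extensions of the blocks split. So $\mathsf p$ maps the relevant stratum of $\Bun_P$ to the stratum $\nu$, and its fibre is a compact $p$-adic flag manifold of $J_\nu$. This gives (ii).

For (iii) we may assume by transitivity that $P$ divides one factor into two blocks, of ranks $n_1$ and $n_2$. Let $T$ be the degree raising operator of this factor, and $T_1,T_2$ those of the blocks. Then $T\Eis(\cA)$ is a direct image with compact support from the stack of chains $\cE_1'\subset\cE'\subset\cE$. Here $\cE_1'$ is a subbundle of rank $n_1$ of $\cE'$, and $\cE'$ has colength one in $\cE$. Let $\cE_1$ be the saturation of $\cE'_1$ in $\cE$.

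The stack has an open part where $\cE_1=\cE_1'$, and a closed complement. Each part maps to $\Bun_P$ by $(\cE_1\subset\cE)$, and $\cE'$ is then given by a hyperplane in a fibre of $\cE$. On the open part the hyperplane contains the fibre of $\cE_1$, so this part is pulled back from the Hecke stack of $\cE/\cE_1$. On the closed part it does not, so this part is an affine bundle of rank $n_2$ over the pull-back of the Hecke stack of $\cE_1$. Excision gives a Weil equivariant triangle
\[
\Eis(T_2\cA)[n_1]\longrightarrow T\Eis(\cA)\longrightarrow\Eis(T_1\cA)[-n_2].
\]
No Tate twists remain. The normalizations and the affine bundle contribute $(n_1/2)$ on the left and $(-n_2/2)$ on the right. These are cancelled when $T_2$ and $T_1$ are moved past $\delta_P^{1/2}=|\det_1|^{n_2/2}|\det_2|^{-n_1/2}$.

The $\phi_x$ are pairwise non-isomorphic. Hence a single element of the group algebra of the Weil group acts on all three terms as the projector onto the $\phi_x$-part. This part vanishes for one of the outer terms, which gives (iii) for $\lambda=\epsilon_x$. Tensoring a factor with $\mathcal O(\pm1)$ commutes with $\Eis$, and it is the functor $A_\lambda$ for $\lambda=\pm\sum_{x\in X_a}n_x\epsilon_x$. These elements and the $\epsilon_x$ generate $\Lambda$ as a monoid.
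\end{proof}

A trivial bundle has no subbundle of positive degree, so the lemma has the following consequence.

\begin{corollary}\label{vanish}
Let $\sigma\in\cD(M)$ be a representation of $M$, and let $Y$ be the first block of some $X_a$. If $\lambda(Y)>0$, then $j^*A_\lambda\Ind_P^G\sigma=0$.
\end{corollary}

\subsection{Sheaves supported on one stratum}

\begin{definition}
A \emph{cutting} is an ordered partition of each $X_a$ into intervals $Y$, together with integers $m_Y$, such that the slopes $m_Y/\sum_{x\in Y}n_x$ decrease weakly. It has a parabolic subgroup $P$ with Levi subgroup $M$, and a polygon $\nu$ with these slopes. Its \emph{vector} $\kappa\in\Lambda$ is defined by requiring that, on each $Y$, the first $u$ coordinates have sum $\lfloor um_Y/\#Y\rfloor$. The cutting is \emph{primitive} if $m_Y$ is prime to $\#Y$ for all $Y$. It is \emph{good} if $A_\kappa\pi_M$ is supported on the semistable point of $\Bun_M$ with degrees $(m_Y)$.
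\end{definition}

We shall show that all cuttings are good. We use the following consequence of the Jacquet--Langlands correspondence \cite{DKV}. The automorphism group of a semistable bundle of degree $m$ has a supercuspidal representation with parameter $\bigoplus_{x\in Y}\phi_x$ exactly when $Y$ is an interval and $m$ is prime to $\#Y$. That representation is then the only irreducible one with this parameter.

So a primitive cutting determines a supercuspidal representation $\tau$. Every irreducible representation of $J_\nu$ with parameter $\phi$ embeds in $\Ind\tau$ for some primitive cutting with polygon $\nu$, and is a quotient of $\Ind\tau$ for another. In particular a cutting into single vertices is good, because the unstable points of $\Bun_M$ then carry no representation with parameter $\phi$.

\begin{lemma}\label{test}
\begin{enumerate}
\item[(i)] For a good primitive cutting, $A_\kappa\pi_M$ is a shift of $\tau$, and $A_\kappa I_P$ is a shift of $i_{\nu!}\Ind\tau$.
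\item[(ii)] Let $\nu$ be maximal (resp. minimal) in the support of $\cA\in\cD$, and suppose that the primitive cuttings with polygon $\nu$ are good. Then $\RHom(\cA,A_\kappa I_P)\neq0$ (resp. $\RHom(A_\kappa I_P,\cA)\ne0$) for one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) All constituents of the complex $C=A_\kappa\pi_M$ are isomorphic to $\tau$. Like $\pi_M$, it has only scalar endomorphisms and no self-extensions of negative degree. Let $s\le t$ be its lowest and highest degrees. A composite $H^t(C)\twoheadrightarrow\tau\hookrightarrow H^s(C)$ defines a nonzero map $C\to C[s-t]$. Hence $s=t$ and this map is invertible, so $C$ is a shift of $\tau$. The second assertion follows from Lemma \ref{eis}.

(ii) If $\nu$ is maximal, it is closed in an open set containing the support. Hence $\RHom(\cA,i_{\nu!}\sigma)=\RHom(i_\nu^*\cA,\sigma)$ for all $\sigma$. Now embed an irreducible quotient of the highest cohomology group of $i_\nu^*\cA$ into some $\Ind\tau$. If $\nu$ is minimal, restriction to the open set $\{\nu'\le\nu\}$ gives $\RHom(i_{\nu!}\sigma,\cA)=\RHom(\sigma,i_\nu^*\cA)$. We then use an irreducible subrepresentation of the lowest cohomology group.
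\end{proof}

\begin{lemma}\label{flip}
For each edge $e$ there is an integer $m_e$ such that $A_{-\beta_e}\pi_S\cong\pi_{S\cup\{e\}}[m_e]$ for all $S$ not containing $e$.
\end{lemma}
\begin{proof}
Let $e$ be $x\to y$. Assume first that one $X_a$ is $\{x,y\}$ and that the others are single vertices. We claim that $A_{\epsilon_y}\pi$ is supported on a semistable point. If not, Lemma \ref{test}(ii) gives a cutting into single vertices, with unstable polygon, for which
\[
\RHom(A_{\epsilon_y}\pi,A_\kappa I_P)=\RHom_G(\pi,j^*A_{\kappa-\epsilon_y}I_P)\ne0 .
\]
Here $\kappa_x+\kappa_y=1$ and the other coordinates of $\kappa$ vanish. If $x$ comes first in the cutting, then $\kappa_x\ge1$, which contradicts Corollary \ref{vanish}. If $y$ comes first, then $\kappa_y\geq1$, and the same corollary forces $\kappa=\epsilon_y$. But then $\RHom_G(\pi,I_P)=0$ by Frobenius reciprocity. This proves the claim.

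By Lemma \ref{test}(i), $A_{\epsilon_y}\pi$ is a shift of the unique irreducible representation with parameter $\phi$ on that semistable point. Exchanging $x$ and $y$, so is $A_{\epsilon_x}\pi_e$. The lemma follows in this case.

In general, consider all $P$ whose blocks are $\{x,y\}$ and single vertices, in any order. Let $\sigma=\pi_M$, and let $\sigma'$ be the other irreducible representation of $M$ in $\cD(M)$. By the first case and Lemma \ref{eis}(iii), there is one shift $\Xi$ of $A_{-\beta_e}$ such that $\Xi(\Ind_P^G\sigma)\cong\Ind_P^G\sigma'$ for all these $P$. Let $\mathcal R$ (resp. $\mathcal R'$) be the category of representations of finite length whose constituents are $\pi_S$ with $e\notin S$ (resp. $e\in S$). Each irreducible object of $\mathcal R$ is the socle of one $\Ind_P^G\sigma$ and the cosocle of another.

Fix $\nu$ such that $i_\nu^*\Xi$ is nonzero on $\mathcal R$. Since $\mathcal R$ has finitely many irreducible objects, there is a largest $t$ such that $H^t(i_\nu^*\Xi\rho)\neq0$ for some $\rho\in\mathcal R$, and we may take $\rho$ irreducible. A surjection $\Ind_P^G\sigma\to\rho$ has its kernel in $\mathcal R$, so it stays surjective under $H^ti_\nu^*\Xi$. Hence $\nu$ is the trivial bundle and $t=0$. The same argument with embeddings shows that the smallest such $t$ is $0$.

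Thus $\Xi$ is an exact functor from $\mathcal R$ to representations of $G$. It lands in $\mathcal R'$, because it sends irreducible objects to subobjects of the $\Ind_P^G\sigma'$. Its inverse has the symmetric property, so $\Xi$ is an equivalence $\mathcal R\to\mathcal R'$. It therefore sends the socle of $\Ind_P^G\sigma$ to the socle of $\Ind_P^G\sigma'$, as required.
\end{proof}

\begin{proposition}\label{good}
Every cutting is good. In particular $A_\kappa I_P$ is supported on the single point $\nu$.
\end{proposition}
\begin{proof}
Goodness depends only on $M$. So we may assume that $M=G$ and, by induction, that all cuttings with a proper Levi subgroup are good. Suppose that $A_\kappa\pi$ has an unstable point in its support. By Lemma \ref{test}(ii) there is a cutting, with unstable polygon, vector $\kappa'$ and parabolic $P'$, such that $\RHom(A_\kappa\pi,A_{\kappa'}I_{P'})\ne0$.

Choose an unstable factor. Its vertex set is a string $\{1,\dots,l\}$, of degree $m$ say. Its first block $Y=\{u+1,\dots,v\}$ satisfies $\kappa'(Y)>m(v-u)/l$, whereas $\kappa(Y)=\lfloor mv/l\rfloor-\lfloor mu/l\rfloor$. If $u=0$, then $(\kappa'-\kappa)(Y)>0$, which contradicts Corollary \ref{vanish}. If $u>0$, let $e$ be the edge $u\to u+1$. By Lemma \ref{flip}, $A_\kappa\pi$ is a shift of $A_{\kappa+\beta_e}\pi_e$. Since
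\[
(\kappa+\beta_e)(Y)=\kappa(Y)-1<m(v-u)/l<\kappa'(Y),
\]
Corollary \ref{vanish} again gives a contradiction. The last assertion follows from Lemma \ref{eis}.
\end{proof}

\subsection{Restriction to the trivial bundle}
The $\beta_e$ are part of a basis of $\Lambda$. From now on we replace $A_\lambda$ by a shift, depending linearly on $\lambda$, so that all $m_e$ equal $-1$. The decomposition of $T_V$ in Lemma \ref{operators} then holds up to a shift of each summand. Put $L(\kappa)=A_\kappa\pi$. By Lemma \ref{flip},
\begin{equation}\label{corner}
L(-\beta_S)\cong\pi_S[-\#S].
\end{equation}

For an edge $e\colon x\to y$, let $Y_e$ be the initial interval of its string that ends at $x$. Divide the set $X_a$ containing $e$ into $Y_e$ and its complement. Let $I_e$ be the representation $I_P$ with $Y_e$ first, and $I'_e$ the one with $Y_e$ last. We have exact sequences $0\to\pi\to I_e\to\pi_e\to0$ and $0\to\pi_e\to I_e'\to\pi\to0$. Applying $A_\kappa$ gives triangles
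\begin{gather}
L(\kappa-\beta_e)\longrightarrow L(\kappa)\longrightarrow A_\kappa I_e,\label{T1}\\
A_\kappa I'_e\longrightarrow L(\kappa)\longrightarrow L(\kappa-\beta_e)[2].\label{T2}
\end{gather}

\begin{proposition}\label{stalk}
We have $j^*L(\kappa)=0$ unless $\kappa=\sum_ec_e\beta_e$ with $c_e\in\Z$. In that case, with $S=\{e:c_e<0\}$,
\[
j^*L(\kappa)\cong\pi_S\Bigl[-\sum_{e\in S}(2|c_e|-1)\Bigr].
\]
If $c_e>0$, the first map of \eqref{T1} becomes an isomorphism under $j^*$.
\end{proposition}
\begin{proof}
Suppose that $j^*L(\kappa)\ne0$. Then $\kappa(X_a)=0$ for all $a$. For each string $Y$, the representation $\pi$ is induced with first block $Y$, so $\kappa(Y)\le0$ by Corollary \ref{vanish}. Hence $\kappa$ has degree zero on every string, and $\kappa=\sum c_e\beta_e$ with $c_e=\kappa(Y_e)$.

For such $\kappa$, the corollary shows that $j^*A_\kappa I_e=0$ if $c_e>0$, and that $j^*A_\kappa I'_e=0$ if $c_e<0$. So $j^*L(\kappa-\beta_e)$ is $j^*L(\kappa)$ in the first case and $j^*L(\kappa)[-2]$ in the second. This reduces us to the case where all $c_e$ are $0$ or $-1$, which is \eqref{corner}.
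\end{proof}

\section{Monomial modules and truncated sheaves}

\subsection{The sheaf attached to a graded module}
Write $\kappa'\le\kappa$ if $\kappa-\kappa'$ is a sum of elements $\beta_e$. A \emph{class} is a coset $\gamma$ of $\sum_e\Z\beta_e$ in $\Lambda$. Let $R=\C[t_e:e\in\Delta]$, graded by $\Lambda$ with $t_e$ in degree $-\beta_e$. A subset $C\subset\Lambda$ which is convex for the order is the basis of a graded module $Q(C)$. In this module $t_e$ sends $\kappa$ to $\kappa-\beta_e$ if the latter lies in $C$, and to zero otherwise. The free module with generator in degree $\kappa$ is $R(\kappa)=Q(\{\kappa':\kappa'\le\kappa\})$.

\begin{proposition}\label{functor}
There is an exact $\C$-linear functor $\LL$ from the bounded derived category of finitely generated graded $R$-modules to $\cD$, which sends $R(\kappa)$ to $L(\kappa)$ and is bijective on morphisms between these objects.
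\end{proposition}
\begin{proof}
We have $\RHom(L(\kappa'),L(\kappa))=\RHom_G(\pi,j^*L(\kappa-\kappa'))$. By Proposition \ref{stalk} this complex has no cohomology in negative degrees. In degree zero it is a line if $\kappa'\le\kappa$, and zero otherwise. By the last assertion of that proposition, a composite of nonzero maps between the $L(\kappa)$ is nonzero.

Choose generators of these lines. Their composites define a $2$-cocycle on the ordered set $\Lambda$ with values in $\C^\times$. Each class is a directed set and so has contractible nerve. We can therefore rescale the generators so that they are closed under composition.

As there are no negative extensions, the finite sums of the $L(\kappa)$ have discrete mapping spaces. So they form an ordinary additive category, which we have just identified with the category of finitely generated free graded $R$-modules. Its inclusion in $\cD$ extends to bounded complexes by taking total objects. Finally, $R$ has finite global dimension.
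\end{proof}

Given $\kappa\in\Lambda$, cut each string at the vertices of the concave hull of its path, and order the pieces by decreasing slope. We obtain a cutting with polygon $\nu(\kappa)$, unique up to the order of pieces of equal slope. We call it the \emph{shape} of $\kappa$. If a shape has vector $\bar\kappa$, and $U$ is the set of edges that were cut, then the elements with this shape form the set
\begin{equation}\label{shape}
C=\bar\kappa-\sum_{e\notin U}\Z_{\ge0}\,\beta_e,\qquad\text{and}\qquad Q(C)=R(\bar\kappa)/(t_e:e\in U).
\end{equation}
If $\kappa'\le\kappa$, each hull of $\kappa'$ lies below the corresponding hull of $\kappa$. So $\nu(\kappa')\le\nu(\kappa)$. Equality holds only if the shapes agree, as one sees by comparing the sums of the squares of the slopes.

Let $Z$ be a finite locally closed set of polygons. Then $\{\kappa:\nu(\kappa)\in Z\}$ is convex. Let $Q_Z$ be its module. It has a finite filtration whose quotients are the modules \eqref{shape} of the shapes with polygon in $Z$. It is a direct sum of modules $Q_{Z,\gamma}$ indexed by the classes.

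\begin{proposition}\label{truncation}
For a shape with vector $\bar\kappa$ and parabolic $P$, we have $\LL(Q(C))\cong A_{\bar\kappa}I_P$. Consequently $\LL(Q_{Z,\gamma})$ is supported on $Z$, and $\LL(Q_{Z,\gamma})_{Z'}\cong\LL(Q_{Z',\gamma})$ for every locally closed $Z'\subset Z$.
\end{proposition}
\begin{proof}
Resolve $Q(C)$ by the Koszul complex, whose terms are $R(\bar\kappa-\beta_S)[\#S]$ for $S\subset U$. By \eqref{corner}, the object $\sigma=A_{-\bar\kappa}\LL(Q(C))$ is an iterated extension of the $\pi_S$ with $S\subset U$. So it is a multiplicity free representation of $G$.

For $e\in S$, the two terms indexed by $S\smallsetminus\{e\}$ and $S$ give a subquotient of $\sigma$, which is an extension of $\pi_S$ by $\pi_{S\smallsetminus\{e\}}$. It is not split, since the map between these terms is nonzero. So $\pi_S$ is not a subrepresentation of $\sigma$ for $S\neq\emptyset$, and the socle of $\sigma$ is $\pi$.

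Consider the Jacquet module of $\sigma$ along $P$. Only the constituent $\pi$ contributes to its direct summand with the support of $\pi_M$, and this summand is $\pi_M$. Frobenius reciprocity gives a map $\sigma\to I_P$ which is nonzero on $\pi$. It is therefore injective, and it is bijective because both sides have length $2^{\#U}$.

The assertion on the support follows from Proposition \ref{good}. If $Z'$ is downward closed in $Z$, then $0\to Q_{Z',\gamma}\to Q_{Z,\gamma}\to Q_{Z\smallsetminus Z',\gamma}\to0$ gives a triangle whose outer terms are supported on $Z'$ and on its complement. This must be the excision triangle. The general case follows by applying this twice.
\end{proof}

\subsection{Computation of the multiplicities}

\begin{proposition}\label{betti}
Let $\lambda\in\Lambda$ and $S\subset\Delta$. The multiplicity of $\pi_S$ in $H^t(j^*A_{-\lambda}\LL(Q_Z))$ is
\[
\sum_{k\in\Z_{\ge1}^S}h^{a(k)-t}(Z,S,\lambda-k\beta).
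\]
Only the summand $Q_{Z,\gamma}$ with $\lambda\in\gamma$ contributes.
\end{proposition}
\begin{proof}
Let $\mathcal I$ be an injective hull of $\pi_S$, and put $\Theta(Q)=\RHom_G(j^*A_{-\lambda}\LL(Q),\mathcal I)^\vee$. This is an exact functor, and we must find the dimension of $H^t\Theta(Q_Z)$. By Proposition \ref{stalk}, $\Theta(R(\kappa))$ is a line in degree $a(k)$ if
\begin{equation}\label{cone}
\kappa\in\lambda-k\beta+\sum_{e\notin S}\Z_{\ge0}\,\beta_e
\end{equation}
for some $k\in\Z^S_{\ge1}$, and it is zero otherwise. In the first case the map $\Theta(R(\lambda-k\beta))\to\Theta(R(\kappa))$ is an isomorphism.

For each $k$, let $K_k$ be the Koszul complex with the terms $R(\lambda-k\beta+\beta_U)$, for $U\subset S$, placed in degree $\#U$. The term indexed by $U$ contributes to $\Theta(K_k)$ at most in the degree $a(k)-2\#U+\#U$. Therefore the projection $K_k\to R(\lambda-k\beta)$ induces an isomorphism on $H^{a(k)}\Theta$. By Yoneda's lemma, generators of these lines define a natural transformation
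\begin{equation}\label{yoneda}
\bigoplus_k\RHom(K_k,Q)[-a(k)]\longrightarrow\Theta(Q).
\end{equation}

The complex $\RHom(K_k,R(\kappa))$ is acyclic unless \eqref{cone} holds. If \eqref{cone} holds, it is the line spanned by $K_k\to R(\lambda-k\beta)\to R(\kappa)$. So \eqref{yoneda} is an isomorphism for free modules, and hence for all $Q$. The complex $\RHom(K_k,Q_Z)$ is dual to the one that defines $h^*(Z,S,\lambda-k\beta)$, and the proposition follows.
\end{proof}

For $S=\emptyset$, the isomorphism \eqref{yoneda} identifies $\Theta(Q)$ with the graded piece of $Q$ of degree $\lambda$, functorially in $Q$.

\subsection{A characterization}
Let $\mu=(\mu_a)$ be a polygon with integer slopes, and put $\cB=\{\nu:\nu\le\mu\}$. Divide the $n_a$ coordinates of the factor $a$ into groups of sizes $n_x$. Let $\Omega\subset\Lambda$ be the set of elements obtained by adding up, within each group, the coordinates of integer vectors majorized by the slopes of $\mu$. Averaging coordinates lowers a vector in the majorization order. Hence $\nu(\lambda)\le\mu$ for $\lambda\in\Omega$.

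\begin{lemma}\label{omega}
\begin{enumerate}
\item[(i)] The vector of a cutting with polygon $\nu\le\mu$ lies in $\Omega$.
\item[(ii)] Two elements of $\Omega$ in the same class can be joined inside $\Omega$ by steps $\pm\beta_e$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in one factor.

(i) Let $Y$ be an interval of the cutting, of slope $s$. Each $\kappa_x$ with $x\in Y$ is $\lfloor sn_x\rfloor$ or $\lceil sn_x\rceil$, so it is a sum of $n_x$ integers taken from $\{\lfloor s\rfloor,\lceil s\rceil\}$. This defines an integer vector $(v_i)$ lifting $\kappa$. For $c\in\Z$, the convex function $f(z)=\max(z-c,0)$ is affine between consecutive integers. Hence the sum of the $f(v_i)$ equals the sum of $f$ over the slopes of $\nu$, which is at most the sum of $f$ over the slopes of $\mu$. For integer vectors with the same total, these inequalities characterize majorization.

(ii) Let $\lambda\in\Omega$, and let $x,y$ be adjacent with $\lambda_x>\lambda_y$. Since $n_x=n_y$, a lift of $\lambda$ has a coordinate in the group $x$ which exceeds some coordinate in the group $y$. Transferring one unit shows that $\lambda-\epsilon_x+\epsilon_y\in\Omega$. By repeating such steps we can exchange adjacent coordinates. We can therefore permute the coordinates on a string at will, and level them until they differ by at most one. Two levelled elements of the same class differ by such permutations.
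\end{proof}

For a class $\gamma$ meeting $\Omega$, put $\cG_\gamma=\LL(Q_{\cB,\gamma})$. Let $\kappa_\gamma\in\gamma$ be the vector of the shape in which no string is cut. This is the lowest shape in $\gamma$. So $\kappa_\gamma\in\Omega$, and $R(\kappa_\gamma)$ is a submodule of $Q_{\cB,\gamma}$.

\begin{proposition}\label{recognition}
Let $\cF\in\cD$ be supported on $\cB$. Suppose that $j^*A_{-\lambda}\cF$ is a direct sum of shifts of $\pi$ for every $\lambda\in\Omega$. Then $\cF\cong\bigoplus_\gamma\cG_\gamma\otimes N_\gamma$ for certain finite dimensional graded vector spaces $N_\gamma$, and $j^*A_{-\lambda}\cF\cong\pi\otimes N_\gamma$ for $\lambda\in\Omega\cap\gamma$. Moreover $\End(\cG_\gamma)=\C$, and $\RHom(\cG_\gamma,\cG_{\gamma'})=0$ for $\gamma\ne\gamma'$.
\end{proposition}
\begin{proof}
Let $\lambda\in\Omega$. Every $\kappa\le\lambda$ has $\nu(\kappa)\le\mu$. So for $Z=\cB$ and $S\ne\emptyset$, the complexes in Proposition \ref{betti} are those of full simplices, and they are acyclic. Thus $j^*A_{-\lambda}\cG_\gamma$ is $\pi$ if $\lambda\in\gamma$, and zero otherwise. By the remark after that proposition, the map $L(\kappa_\gamma)\to\cG_\gamma$ becomes an isomorphism under $j^*A_{-\kappa_\gamma}$.

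The cone of $L(\kappa_\gamma)\to\cG_\gamma$ is an iterated extension of sheaves $A_{\bar\kappa}I_P$, for shapes in which at least one edge is cut. We have $\bar\kappa\in\Omega$ by Lemma \ref{omega}(i). By \eqref{extvanish},
\[
\RHom(A_{\bar\kappa}I_P,\cF)=\RHom_G(I_P,j^*A_{-\bar\kappa}\cF)=0 .
\]
Hence $\RHom(\cG_\gamma,\cF)=\RHom_G(\pi,j^*A_{-\kappa_\gamma}\cF)$. Taking $\cF=\cG_{\gamma'}$ proves the last sentence of the proposition.

Write $j^*A_{-\kappa_\gamma}\cF=\pi\otimes N_\gamma$. We obtain a map $\bigoplus\cG_\gamma\otimes N_\gamma\to\cF$. Let $\cC$ be its cone. For $\lambda\in\Omega$, all constituents of $j^*A_{-\lambda}\cC$ are isomorphic to $\pi$, and this complex vanishes for $\lambda=\kappa_\gamma$. By \eqref{T1} and \eqref{extvanish},
\[
\RHom(L(\lambda),\cC)\cong\RHom(L(\lambda-\beta_e),\cC)\qquad(\lambda\in\Omega).
\]
Lemma \ref{omega}(ii) now gives $\RHom_G(\pi,j^*A_{-\lambda}\cC)=0$ for all $\lambda\in\Omega$. Since $\pi$ is the only possible constituent, $j^*A_{-\lambda}\cC=0$.

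Suppose that $\cC\ne0$, and choose $\nu$ minimal in its support. By Lemma \ref{test}(ii) and Proposition \ref{good}, we have $j^*A_{-\kappa}\cC\ne0$ for the vector $\kappa$ of some cutting with polygon $\nu\le\mu$. But $\kappa\in\Omega$ by Lemma \ref{omega}(i). This contradiction shows that $\cC=0$.
\end{proof}

\section{The Newton strata of Shimura varieties attached to division algebras}

\subsection{Notations and assumptions}\label{global}
We take the setting of \cite[\S3.1]{K1}, without its condition on the signatures. Thus $D$ is a division algebra of degree $n$ over a CM field $F=\mathcal KF^+$, with an involution of the second kind, and $\mathbf G$ is its group of similitudes. The variety $\Sh$ is projective of dimension $d>0$. The prime $p$ splits in $\mathcal K$, and the PEL datum is unramified at $p$. We fix a place $\mathfrak p\mid p$ of the reflex field, with Weil group $W$.

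We choose the sign of the minuscule cocharacter $\mu$ so that the Newton strata are indexed by $\cB=B(\mathbf G_{\Q_p},\mu)$. Write $\mathbf G(\Q_p)=G\times G_0$, where $G$ is the product of the factors $\GL_n(F^+_\wp)$ on which $\mu$ is not central. In the factor $\wp$, the sum of the dominant components of $\mu$ over the embeddings of $F^+_\wp$ is a polygon with integer slopes. We denote this polygon by $\mu$ as well, and $\cB$ is then the set of polygons $\nu\le\mu$ \cite[\S3.2]{K1}. Downward closed subsets of $\cB$ give closed subvarieties of the special fibre.

On the diagonally embedded $\GL_n$ of each factor, $V$ is a tensor product of exterior powers, up to a power of the determinant. Its weights are therefore the integer vectors majorized by $\mu$. So $\Omega=\{\lambda:V_\lambda\ne0\}$.

We fix hyperspecial level in $G_0$ and a sufficiently small level away from $p$. Let $\cH$ be the corresponding Hecke algebra. For an open subgroup $K'$ of the hyperspecial subgroup of $G$, push $\cL$ forward from the generic fibre at level $K'$ and take nearby cycles on the smooth model. The limit over $K'$ of the compactly supported cohomology of $\Sh_Z$ with these coefficients is $H^i_c(Z)$. We write $H^i(\Sh)$ for $H^i_c(\cB)$, which is the cohomology of the generic fibre.

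Let $\Pi$ occur in $H^*(\Sh)$, with component $\pi$ on $G$. We use two known facts.

\smallskip
(a) By base change and the Jacquet--Langlands correspondence, $\Pi$ transfers to a discrete automorphic representation of $\GL_1(\mathbb A_{\mathcal K})\times\GL_n(\mathbb A_F)$, compatibly at $p$; see \cite[Appendix A]{La}, \cite[\S\S VI.1--2]{HT} and \cite[\S3.4]{K1}. By strong multiplicity one, the unramified Hecke eigenvalues of $\Pi$ determine $\Pi_p$. By \cite{MW} there is an integer $y\geq1$ such that every factor of $\pi$ is an irreducible product of Speh representations, each built from $y$ twists of an essentially square integrable representation. We have $y=1$ exactly when $\pi$ has a Whittaker model. If $\Pi$ is regular and $y>1$, these square integrable representations must be supercuspidal. So for regular $\Pi$ the Speh representations correspond to the strings, and $\pi$ is oriented as in Section 1.

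\smallskip
(b) By Matsushima's formula, harmonic forms give $R\Gamma(\Sh)_\Pi\cong\pi\otimes\cN$ in the derived category of smooth representations of $G$. Here $\cN$ is a finite dimensional graded semisimple $\cH$-module. All degrees of $\cN$ have the same parity, by \cite[Theorem 1]{Ko} and purity. If $y=1$, the transfer is cuspidal and only the degree $d$ occurs; see \cite{Cl} and \cite[\S VI.2]{HT}.

\subsection{The Igusa sheaf}
By the \emph{transposed dual} of a $G\times\cH\times W$-module we mean its smooth dual, with the action of $G$ twisted by $g\mapsto{}^tg^{-1}$. By the theorem of Gelfand and Kazhdan this operation fixes every irreducible representation of $G$. The following proposition collects the global results that we use.

\begin{proposition}\label{igusa}
There is a sheaf $\cF$ on $\Bun_G$, supported on $\cB$ and equipped with a right action of $\cH$, with the following properties.
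\begin{enumerate}
\item[(i)] Its stalks are bounded complexes with admissible cohomology, and it is perverse on the open set $\cB$. In particular, the stalk of a direct summand at a minimal point of its support lies in a single degree.
\item[(ii)] For $Z\subset\cB$ locally closed, $H^{d-i}(j^*T_{V^\vee}\cF_Z)$ is the transposed dual of $H^i_c(Z)(\frac d2)$.
\item[(iii)] Let $r_\nu$ be the Jacquet functor for a suitable parabolic subgroup whose Levi subgroup is an inner form of $J_\nu$, and let $\LJ$ be the Jacquet--Langlands map on Grothendieck groups \cite{Ba}. Then
\[
\dim V\cdot\sum_t(-1)^t\bigl[H^t(i_\nu^*\cF)_\Pi\bigr]=\pm[\cN^\vee]\otimes\LJ(r_\nu\pi).
\]
For systems of Hecke eigenvalues not occurring in $H^*(\Sh)$, the left side is zero.
\end{enumerate}
\end{proposition}
\begin{proof}
The Shimura variety of infinite level at $p$ is the fibre product, over the stack of bundles, of the flag variety and the Igusa stack \cite{Zh,DHKZ}. Take the direct image of $\cL^\vee$ from the Igusa stack. It is universally locally acyclic and perverse, its stalks are the cohomology complexes of the Igusa varieties, and $j^*T_V$ sends it to $R\Gamma(\Sh,\cL^\vee)[d](\frac d2)$. For rational coefficients and local systems this is \cite[Theorem 1.2 and Remark 1.3]{CHZ}.

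The factor $G_0$ contributes a single stratum, on which we take invariants under the hyperspecial subgroup. Its Hecke operator only twists the action of $W$, through central elements of $\cH$. On the $\Pi$-part this is the character by which $G_0$ contributes to $V$, and we suppress it from the notation. Let $\cF$ be the pull-back of the resulting sheaf under $\cE\mapsto\cE^\vee$. This involution exchanges $T_V$ and $T_{V^\vee}$, and it induces $g\mapsto{}^tg^{-1}$ on $G$. It turns the bundle of an isocrystal into a bundle with the same slopes as the isocrystal. This gives (i).

For (ii), let $Z$ be downward closed. By base change in the same fibre product, truncating the sheaf to $Z$ replaces the cohomology of $\Sh$ by the compactly supported cohomology of the preimage of $Z$. This preimage is the tube of $\Sh_Z$, because the two Newton stratifications agree on points of rank one \cite[\S4.2]{CS}. The compactly supported cohomology of the tube is the cohomology with supports in $\Sh_Z$ of the nearby cycles of $\cL^\vee$ \cite{Be}. Nearby cycles commute with duality, so Verdier duality gives (ii) for $Z$. These identifications are compatible with inclusions of downward closed sets, and the general case follows by taking cones.

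Part (iii) is, after the same duality, Shin's formula for the Igusa varieties of Kottwitz's varieties \cite[\S6]{S2}. That formula is the stable trace formula of \cite{S1} in the absence of endoscopy. We have used (b) to replace the alternating sum of the graded pieces of $\cN$ by $\pm[\cN]$.
\end{proof}

\begin{lemma}\label{parameter}
The sheaf $\cF$ is a direct sum of generalized eigensheaves $\cF_\Pi$, indexed by the systems of Hecke eigenvalues in $H^*(\Sh)$. Each $\cF_\Pi$ is finite, and all constituents of its stalks have the parameter of $\pi$. Here $\Pi$ need not be regular.
\end{lemma}
\begin{proof}
Decompose $\cF$ according to the connected components of the stack of parameters \cite[\S IX.5]{FS}. The stalks of one summand are admissible and lie in finitely many Bernstein components. So this summand is finite, and its endomorphism algebra is finite dimensional. It therefore decomposes further under the spectral centre and the unramified Hecke operators.

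By Proposition \ref{igusa}(i), a nonzero summand so obtained has nonzero Euler characteristic at a minimal point of its support. By Proposition \ref{igusa}(iii), its eigenvalues are those of some $\Pi$ and its parameter is that of $\pi$.
\end{proof}

\subsection{An automorphic description of the strata}

\begin{theorem}\label{main}
Let $\Pi$ be regular. There are an $\cH$-module $N_\Pi$ with $\cN\cong N_\Pi^{\oplus\dim V}$ as ungraded modules, and integers $w(\lambda)$ for $\lambda\in\Omega$, with the following property. For every locally closed $Z\subset\cB$ and every $i$, the semisimplification of $H^i_c(Z)_\Pi$ is given by \eqref{formula}. If $\pi$ has a Whittaker model, then $w(\lambda)=d$. If $\pi$ is unramified, then $w(\lambda)$ is the weight of $V_\lambda(-\frac d2)$ minus the weight of $\cL$.
\end{theorem}
\begin{proof}
By Lemma \ref{parameter}, $\cF_\Pi$ lies in the category $\cD$ attached to $\pi$. For $\lambda\in\Omega$, a shift of $j^*A_{-\lambda}\cF_\Pi$ is a direct summand of $j^*T_{V^\vee}\cF_\Pi$. The latter complex is a sum of shifts of $\pi$, by (b) for $\Pi^\vee$, and hence so is the former. Proposition \ref{recognition} gives
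\[
\cF_\Pi\cong\bigoplus_\gamma\cG_\gamma\otimes N_\gamma .
\]
By Proposition \ref{igusa}(i), applied to the summand $\cG_\gamma\otimes N_\gamma$, the space $N_\gamma$ lies in a single degree. It follows that $\End(\cF_\Pi)=\prod\End(N_\gamma)$, so $\cH$ acts through the spaces $N_\gamma$. Put $v_\gamma=\sum_{\lambda\in\gamma}\dim V_\lambda$. Applying $j^*T_{V^\vee}$ and forgetting degrees, we find
\begin{equation}\label{total}
\cN^\vee\cong\bigoplus_\gamma N_\gamma^{\oplus v_\gamma}.
\end{equation}

We show next that the $\cH$-module $N_\gamma$ is independent of $\gamma$. An irreducible representation of $J_\nu$ with parameter $\phi$ distributes the set $X$ among the slopes of $\nu$, and so defines a function $X\to\Q$. By Proposition \ref{truncation} and Lemma \ref{eis}(ii), the constituents that come from a given shape all define the slope function of that shape. This function determines the shape.

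Take $\nu=\nu(\kappa_\gamma)$, and keep in Proposition \ref{igusa}(iii) only the terms with the slope function of the shape of $\kappa_\gamma$. The left side becomes $\pm\dim V\cdot[N_\gamma]\otimes[i_\nu^*L(\kappa_\gamma)]$. On the right side no string is divided. So the relevant part of $r_\nu\pi$ is induced from the representations $\pi_Y$ attached to the strings $Y$, and it occurs once.

The map $\LJ$ commutes with induction, and it sends each $\pi_Y$ to an irreducible representation up to sign. For square integrable $\pi_Y$ this is \cite{DKV}. In the other case it follows because $\LJ$ commutes with the Aubert involution up to sign \cite{Ba}. The induced representation is multiplicity free, since its cuspidal support has no repetition.

Comparing the coefficients of one constituent, we get $[\cN^\vee]=c_\gamma\dim V\cdot[N_\gamma]$ with a positive integer $c_\gamma$. By \eqref{total}, $\sum v_\gamma/c_\gamma=\dim V=\sum v_\gamma$. Hence all $c_\gamma$ are $1$, and $N_\Pi=N_\gamma^\vee$ is independent of $\gamma$.

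For $\lambda\in\Omega\cap\gamma$, the summand of $j^*T_{V^\vee}\cF_\Pi$ indexed by $-\lambda$ is $\pi\otimes N_\gamma\otimes V_\lambda^\vee$, in a single degree. Define $w(\lambda)$ so that this degree is $d-w(\lambda)$. By Proposition \ref{truncation}, the corresponding summand of $j^*T_{V^\vee}(\cF_\Pi)_Z$ is
\begin{equation}\label{summand}
j^*A_{-\lambda}\LL(Q_{Z})\otimes N_\Pi^\vee\otimes V_\lambda^\vee\,[w(\lambda)-d].
\end{equation}
Its cohomology in degree $d-i$ is computed by Proposition \ref{betti} with $t=w(\lambda)-i$. The action of $W$ is given, up to semisimplification, by Lemma \ref{operators}. Proposition \ref{igusa}(ii) now yields \eqref{formula}.

By construction $\pi\otimes N_\Pi\otimes V_\lambda(-\frac d2)$ occurs in $H^{w(\lambda)}(\Sh)$. If $\pi$ has a Whittaker model, then $w(\lambda)=d$ by (a) and (b). If $\pi$ is unramified, then $V_\lambda(-\frac d2)$ occurs in degree $w(\lambda)$ of the cohomology of the smooth projective special fibre, and Deligne's purity theorem applies.
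\end{proof}

\section{Applications}

In this section isomorphisms of modules are understood up to semisimplification. We abbreviate $H(\lambda)=N_\Pi\otimes V_\lambda(-\frac d2)$.

\subsection{Hyperspecial level}
A regular $\Pi$ contributes to $H^*_c(\Sh_Z,\cL)$ only if some $\pi_S$ is unramified, that is, only if $X$ consists of unramified characters. By \S\ref{global}(a), either $\pi$ is then unramified and $S=\emptyset$, or $\pi$ is a product of unramified twists of Steinberg representations and $S=\Delta$.

\begin{corollary}\label{hyperspecial}
Let $\Pi$ be regular.
\begin{enumerate}
\item[(i)] Suppose that $\pi$ is unramified. Then $H^i_c(\Sh_Z,\cL)_\Pi$ is the sum of the $H(\lambda)$ with $\nu(\lambda)\in Z$ and $w(\lambda)=i$. In particular it is pure. If $\Sh_Z$ is closed, then restriction from the special fibre to $\Sh_Z$ is surjective on the $\Pi$-part of the cohomology.
\item[(ii)] Suppose that $\pi$ is a product of unramified twists of Steinberg representations, and let $Z=\{\nu\}$. Then
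\[
H^i_c(\Sh_Z,\cL)_\Pi\cong\bigoplus H(\bar\kappa-\beta_U+k\beta).
\]
The sum runs over the shapes with polygon $\nu$, with vector $\bar\kappa$, over the subsets $U$ of the edges cut in the shape, and over the $k\in\Z_{\ge1}^\Delta$ with $i=d+\#U-a(k)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), take $S=\emptyset$ in \eqref{formula}. The dimensions for a closed union of strata and for its complement add up to the dimension for the whole special fibre. So the long exact sequence breaks into short ones.

For (ii), elements of different shapes with the same polygon are incomparable. So $Q_{\{\nu\}}$ is the direct sum of the modules \eqref{shape}. The Koszul homology of such a module consists of one line for each subset $U$ of the cut edges, in homological degree $\#U$ and in multidegree $\bar\kappa-\beta_U$.
\end{proof}

\begin{example}
In the example of the introduction, $d=4$, $\mu=(4,0)$, and there is one edge, with $\beta=(1,-1)$. The polygon $(3,1)$ has one shape, in which the edge is cut. The pair $(U,k)=(\emptyset,1)$ gives $H(4,0)$ in degree $3$. The pair $(\Delta,1)$ gives $H(3,1)$ in degree $4$, and $(\Delta,2)$ gives $H(4,0)$ in degree $2$. In the same way the basic stratum has $H(4,0)$ in degree $1$ and $H(3,1)$ in degree $3$, and the ordinary stratum has $H(4,0)$ in degree $4$.
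\end{example}

\subsection{Closed strata and the basic stratum}

\begin{corollary}\label{closed}
Suppose that the support of each factor of $\pi$ is a single string, and let $Z=\{\nu':\nu'\le\nu\}$. Let $\lfloor\nu\rfloor\in\Lambda$ be the highest path lying below $\nu$. For $\lambda\in\Omega$ write $\lambda=\lfloor\nu\rfloor+\sum c_e\beta_e$, and put $S=\{e:c_e>0\}$. Then $\lambda$ contributes exactly one term to $H^*_c(Z)_\Pi$, namely $\pi_S\otimes H(\lambda)$ in degree $w(\lambda)-\sum_{e\in S}(2c_e-1)$.
\end{corollary}
\begin{proof}
Here $Q_Z=R(\lfloor\nu\rfloor)$. Apply Proposition \ref{stalk} to \eqref{summand}.
\end{proof}

Let $s_\wp$ be the degree of $\mu$ in the factor $\wp$. When the strings have $n$ vertices, put
\[
\lambda_\wp^{(u)}=\lambda_{\wp,1}+\dots+\lambda_{\wp,u}-us_\wp/n\qquad(0<u<n).
\]

\begin{corollary}\label{kret}
Assume, as in \cite{K1}, that $s_\wp$ is prime to $n$ for every factor of $G$, and let $B$ be the basic stratum. Then $H^i(B,\cL)$ is the direct sum of the following modules $H(\lambda)$, where $\Pi$ runs over the systems of Hecke eigenvalues.
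\begin{enumerate}
\item[(i)] If $\pi$ is an unramified twist of the Steinberg representation: those with all $\lambda^{(u)}_\wp>0$ and $i=d-2\sum_{\wp,u}\lambda_\wp^{(u)}$.
\item[(ii)] If $\pi$ is an unramified character: those with all $\lambda^{(u)}_\wp<0$ and $i=d+2\sum_{\wp,u}\lambda_\wp^{(u)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the basic polygon $\nu$, the group $J_\nu$ is a product of unit groups of division algebras. If $\Pi$ contributes, Lemma \ref{parameter} shows that the support of each factor of $\pi$ is a single segment. So $\Pi$ is regular, $\pi$ is of one of the two stated kinds, and Corollary \ref{closed} applies.

No $\lambda^{(u)}_\wp$ is an integer. So $c_e$ is its ceiling, and $c_e>0$ exactly when $\lambda_\wp^{(u)}>0$. The fractional parts of the numbers $us_\wp/n$ have mean $\frac12$, so $\sum(2c_e-1)=2\sum\lambda_\wp^{(u)}$. This gives (i). In (ii), purity shows that $w(\lambda)-2\sum\lambda_\wp^{(u)}$ is constant, and hard Lefschetz shows that the constant is $d$.
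\end{proof}

The conditions in (i) are the inequalities that define the polynomial in the main theorem of \cite{K1}. Reversing the strings matches (ii) with (i). So the alternating sum over $i$ gives back that theorem.

\subsection{The regularity hypothesis}
Let $n=2$ and $d=2$, and suppose that $G$ has a single factor $\GL_2(F^+_\wp)$. There are two strata, and the basic stratum $B$ is a curve. Let $\pi=\chi\times\chi$ with $\chi$ unramified. Local components of this form arise, for instance, from quadratic base change at an inert prime of a modular form with $a_p=0$. Tian and Xiao \cite{TX} found, for quaternionic varieties, that the intersection matrix of the basic locus degenerates at such parameters.

Suppose that we regarded the two copies of $\chi$ as isolated vertices. Corollary \ref{hyperspecial}(i) would then assert that
\begin{equation}\label{naive}
H^*(B,\cL)_\Pi\text{ is nonzero, lies in degree $2$, and restriction to $B$ is surjective on $\Pi$-parts.}
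\end{equation}

\begin{proposition}\label{sharp}
If \eqref{naive} holds for $\Pi$ and for $\Pi^\vee$, then the Frobenius at $\mathfrak p$ does not act semisimply on $H^2(\Sh)_\Pi$.
\end{proposition}
\begin{proof}
The only irreducible representation of $G$ with the parameter of $\pi$ is $\pi$ itself, which is unramified. So \eqref{naive} holds at infinite level as well.

After twisting by a line bundle we may assume that the basic point is the trivial bundle, and that the Hecke operator is $T_{\End}$, attached to the endomorphisms of the standard representation. Near the parameter of $\pi$, inertia acts trivially. Let $g$ be the universal Frobenius of $F^+_\wp$, and put $x=g-\frac12\tr g$. The spectral action gives maps $x\colon\mathrm{id}\to T_{\End}$ and $x^*\colon T_{\End}\to\mathrm{id}$, the second coming from $z\mapsto\tr(xz)$. If $\mathrm{pr}$ denotes the projection to matrices of trace zero, then
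\[
\det(g)\,(\Ad g+\Ad g^{-1}-2)=2\tr(x^2)\,\mathrm{pr}-2\,x\circ x^* .
\]
By \S\ref{global}(b), $H=j^*T_{\End}\cF_\Pi$ is a sum of copies of $\pi$ in degree zero. So $\tr(x^2)$ acts on $H$ by zero. A power of Frobenius acts on $H$ as a scalar times the unipotent operator $\Ad g$. It is therefore enough to show that $x\circ x^*\ne0$ on $H$.

We claim that $x$ is nonzero on $j_!\pi$ and that $x^*$ is nonzero on $j_*\pi$. Let $T$ be the standard Hecke operator. If $x$ vanished on $j_!\pi$, then by adjunction so would the endomorphism $x$ of $Tj_!\pi$. Then $x^2=\frac12\tr(x^2)$ would kill $Tj_!\tilde\pi$ for every self-extension $\tilde\pi$ of $\pi$. It would also kill $j_!\tilde\pi$, which is a summand of $T_{\End}j_!\tilde\pi$. But the universal unramified representation is flat over the spherical Hecke algebra, with fibre $\pi$. Its restriction to a tangent vector transverse to the discriminant is a self-extension not killed by $\tr(x^2)$. The same argument applies to $x^*$ and $j_*$, and the claim is proved. By adjunction, the maps
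\[
x\colon\pi\to j^*T_{\End}j_!\pi\qquad\text{and}\qquad x^*\colon j^*T_{\End}j_*\pi\to\pi
\]
are nonzero.

The stalk $\sigma=j^*\cF_\Pi$ is a space of automorphic forms on a definite inner form of $\mathbf G$. So it is a sum of copies of $\pi$, and it is nonzero by \eqref{naive}. The maps
\[
j^*T_{\End}j_!\sigma\longrightarrow H\longrightarrow j^*T_{\End}j_*\sigma
\]
come from the cohomology of the tube of $B$, with and without compact supports. The first is dual to restriction for $\Pi$, and the second is restriction for $\Pi^\vee$. By \eqref{naive}, all three terms lie in degree zero, the first map is injective, and the second is surjective. Hence $x\colon\sigma\to H$ is injective and $x^*\colon H\to\sigma$ is surjective. So $x\circ x^*\ne0$.
\end{proof}

Frobenius is conjectured to act semisimply on the cohomology of a smooth projective variety. If it does, the formula fails for $\Pi$ or for $\Pi^\vee$, and any extension of Theorem \ref{main} to these representations must take a different form.

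\end{document}
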